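\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarksnumbered=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\tq}{\mathrel{:}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ST}[1]{\mathbf{S}_{#1}}
\DeclareMathOperator{\Supp}{Supp}
\title{A short proof of the triangulation theorem\\ over $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

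\begin{document}

\maketitle

\begin{abstract}
Darni\`ere has shown that semi-algebraic sets and functions over a $p$-adically closed field can be triangulated. We give a short proof of his theorem, which uses cell decomposition in one variable only and no subdivision of polytopes. It yields a slightly sharper statement, with explicit simplexes, and it also applies to $p$-adic subanalytic sets.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{se:intro}

Semi-algebraic geometry over $\QQ_p$ has largely been built on the model of the real case. Macintyre \cite{Mac} proved that projections of semi-algebraic sets are semi-algebraic, and this remains true over every $p$-adically closed field \cite{PR}. Denef \cite{Den} obtained a cell decomposition, from which Cluckers \cite{Clu01} deduced that dimension classifies infinite semi-algebraic sets up to semi-algebraic bijection.

Cell decomposition does not record how the pieces of a set are attached to one another. To describe this, Darni\`ere introduced $p$-adic simplexes in \cite{Dar17}. They are defined by triangular systems of linear inequalities between the valuations of the coordinates, and their faces form a chain. He then proved the following result \cite{Dar19}, which we state in full as Theorem~\ref{th:main}.

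\begin{theorem*}[Triangulation]
Let $X$ be a semi-algebraic set over a $p$-adically closed field $K$, and let $\theta_1,\dots,\theta_r:X\to K$ be semi-algebraic. There is a semi-algebraic homeomorphism $\varphi$ from the union of a simplicial complex onto $X$ such that, on every simplex, each $\theta_i\circ\varphi$ is the product of a monomial and a function of valuation zero.
\end{theorem*}

The proof in \cite{Dar19}, the only one we know of, lifts a triangulation of $K^m$ to $K^{m+1}$. It first derives retraction and splitting theorems from the induction hypothesis. With a generic change of coordinates, these give cells whose centers and bounds extend continuously to the boundary. The cells are then reorganised into a tree by means of the Monotopic Division Theorem of \cite{Dar17}, and finally converted into simplexes.

We need none of these steps. We apply the induction hypothesis to the \emph{fibers} of the coordinate functions on a closed and bounded set $X\subseteq K^{m+1}$, and make three observations.
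\begin{enumerate}
\item Outside a finite set $F_i$ of values of the coordinate $x_i$, the fibers of $x_i$ can be triangulated in continuous families. Each family is parametrised by $x_i=c+\lambda s^E$, and all its data are monomial in $s$.
\item There is no need to understand how the fibers degenerate over $F_i$. Indeed, away from the \emph{finite} set $F_1\times\dots\times F_{m+1}$, we can always use the coordinate $x_i$ which is farthest from $F_i$. This cuts $X$ into sectors, whose fibers shrink to a single point when $x_i$ approaches $F_i$.
\item Such a collapse is modelled by the map $(s,y)\mapsto sy$, which turns a monomial family of simplicial complexes into one simplicial complex, a cone.
\end{enumerate}

\begin{remark}
There is one difficulty. Triangulating the fibers of a sector may create new exceptional values, and adding them to $F_i$ would change the sectors. But the triangulations of the whole fibers already show that everything is locally trivial over these new values. They can therefore be removed (Proposition~\ref{pr:key}).
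\end{remark}

Besides the compactness theorem of model theory, the proof rests on four classical facts, listed in Section~\ref{se:notation}, all of which are also used in \cite{Dar19}. From \cite{Dar17,Dar19} we take only definitions. As the four facts are known for subanalytic sets, these can be triangulated too (Corollary~\ref{co:suban}). This answers the subanalytic part of Problem~1 of \cite{Dar19}.

Several ingredients come from earlier work. Passing from fibers to families by compactness and Skolem functions is a standard device, used for instance in \cite{Clu04}. Lemma~\ref{le:prep} is a variant of the one-dimensional case of rectilinearization in \cite{Clu01}. Lemma~\ref{le:cont} is the $p$-adic form of a known $o$-minimal fact \cite[Chapter~6]{Dri98}. Induction on the fibers of several coordinate projections appears in Halupczok's construction of stratifications \cite{Hal14}, and our iterated cones resemble his trees of level $d$ \cite{Hal10}.

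Section~\ref{se:notation} gives the definitions and ends with the precise statement. Section~\ref{se:arcs} contains two lemmas on dependence on one parameter. Section~\ref{se:standard} introduces the explicit complexes used in the induction. We triangulate fibers in Section~\ref{se:adapted} and assemble them in Section~\ref{se:triang}.

\section{Prerequisites and notation}
\label{se:notation}

Throughout, $K$ is a $p$-adically closed field, that is, a field elementarily equivalent to a finite extension of $\QQ_p$. We write $v$ for its valuation, $R$ for its valuation ring and $\pi$ for a fixed uniformizer, with $v(\pi)=1$. The value group $\cZ$ is a $\ZZ$-group, with divisible hull $\cQ$. The sets $\Gamma=\cZ\cup\{+\infty\}$ and $\cQ\cup\{+\infty\}$ carry the order topology.

We use $|a|$ as a multiplicative notation for $v(a)$, so that $|a|\le|b|$ means $v(a)\ge v(b)$, and we put $\|x\|=\max_i|x_i|$. A \df{ball} around $c\in K$ is a set $\{t\tq |t-c|\le|a|\}$ with $a\in K^\times$. The group $P_k^\times$ of non-zero $k$-th powers has finite index in $K^\times$. If $\theta$ is a map on a set $X\subseteq K\times K^m$, then $X_t=\{x\tq (t,x)\in X\}$ is the fiber over $t$, and $\theta_t=\theta(t,\cdot)$.

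\subsection{Semi-algebraic sets}

By \cite{Mac,PR}, the \df{semi-algebraic} sets and maps are those definable with parameters in the field $K$. We use the following facts.
\begin{description}
\item[(F1)] The projection of a semi-algebraic subset of $K^m\times K^q$ onto its image in $K^m$ has a semi-algebraic section.
\item[(F2)] A continuous semi-algebraic map with closed and bounded domain has closed and bounded image. Consequently, if it is injective, it is a homeomorphism onto its image.
\item[(F3)] For every semi-algebraic map $f:J\subseteq K\to K^r$ there is a finite set $F$ such that $J\setminus F$ is open and $f$ is continuous on $J\setminus F$.
\item[(F4)] Let $f_1,\dots,f_r:J\subseteq K\to K^\times$ be semi-algebraic. Then $J$ is the disjoint union of a finite set and finitely many cells
\[
\{t\in K\tq |a_1|\mathrel{\square_1}|t-c|\mathrel{\square_2}|a_2|\ \text{ and }\ t-c\in\lambda P_k^\times\},
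\]
on each of which $v(f_j(t))=\alpha_j+\kappa_j\,v(t-c)$ for some $\alpha_j\in\cQ$ and $\kappa_j\in\QQ$. Here $a_1,a_2,\lambda\in K^\times$, and each $\square_i$ is $<$, $\le$ or no condition.
\end{description}

Fact (F1) is the existence of Skolem functions \cite{Dri84}. Fact (F2) holds over finite extensions of $\QQ_p$ by local compactness, and passes to $K$ by elementary equivalence. For (F3) see \cite{HM} or \cite{CDL}. Fact (F4) is the one-variable case of Denef's cell decomposition \cite{Den}, in the form of \cite[Lemma~4]{Clu01}; for arbitrary $p$-adically closed fields see \cite[Section~5]{DH}.

\subsection{Monomial functions}

Fix integers $n,N\ge1$ and $M>v(p)$. We write $a\sim b$ if $a\in b(1+\pi^nR)$. This equivalence relation is compatible with products and quotients, and it implies $|a|=|b|$. We extend it coordinatewise to tuples and pointwise to functions.

A \df{monomial} is a function $\xi\prod_iy_i^{k_i}$ of finitely many non-zero variables, with $\xi\in K$ and $k_i\in\ZZ$. It vanishes everywhere or nowhere. It is an \df{$N$-monomial} if $N$ divides every $k_i$.

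There is a unique homomorphism $K^\times\to(R/\pi^MR)^\times$ which sends $\pi$ to $1$ and extends the reduction map on $R^\times$ \cite[Lemma~1.3]{CL}. Its kernel $G$ is semi-algebraic and satisfies
\begin{equation}\label{eq:G}
G\cap R^\times=1+\pi^MR\qquad\text{and}\qquad v(G)=\cZ .
\end{equation}
So $G$ is clopen and of finite index in $K^\times$. When $\cZ=\ZZ$ it is $\bigcup_k\pi^k(1+\pi^MR)$. We put $D=(G\cap R)\cup\{0\}$, a closed subset of $R$. In \cite{Dar19}, $G$ and $D$ are denoted $Q_{1,M}^\times$ and $D^MR$.

The assumption on $M$ makes $G$ torsion-free. Indeed, a root of unity in $G$ has the form $1+a$ with $v(a)\ge M$. If $a\ne0$ and $\ell$ is prime, then $(1+a)^\ell-1$ lies in $a(\ell+aR)$, so it is non-zero because $v(\ell)\le v(p)<v(a)$.

\subsection{Simplexes and simplicial complexes}

The following definitions are those of \cite{Dar17,Dar19}. Within the proof, they are needed only in Proposition~\ref{pr:simplicial}.

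The \df{support} of $a\in\Gamma^q$ is $\Supp a=\{i\tq a_i\ne+\infty\}$, and that of $y\in K^q$ is $\{i\tq y_i\neq0\}$. The \df{faces} of a set $A$ are the non-empty sets $\{a\in\overline A\tq\Supp a=H\}$, for $H\subseteq\{1,\dots,q\}$. The \df{specialisation} preorder is given by $B\le A$ if $B\subseteq\overline A$. A function on a subset of $\Gamma^q$ with constant support $H$ is \df{affine} if it is constantly $+\infty$, or of the form $\alpha_0+\sum_{i\in H}\alpha_ia_i$ with $\alpha_0\in\cQ$ and $\alpha_i\in\QQ$. It is \df{largely continuous} if it extends continuously to the closure of its domain, with values in $\cQ\cup\{+\infty\}$.

The point $\Gamma^0$ is a \df{discrete polytope}. A subset of $\Gamma^{q+1}$ is a discrete polytope if its projection $A$ to $\Gamma^q$ is one, and if it consists of the points $(a,a_{q+1})$ with a prescribed support such that
\[
a\in A\qquad\text{and}\qquad\mu(a)\le a_{q+1}\le\nu(a),
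\]
where $0\le\mu\le\nu$ are largely continuous affine functions on $A$. A \df{discrete simplex} is a discrete polytope whose faces form a chain under specialisation. A \df{simplex} in $D^q$ is the inverse image of a discrete simplex under $v:D^q\to\Gamma^q$.

A \df{closed simplicial complex} in $D^q$ is a finite family of disjoint simplexes $S$, each open in its closure, such that every $\overline S\setminus S$ is a union of members of the family. A \df{simplicial complex} in $D^q$ is a subfamily of a closed one. It is \df{rooted} if it has a least element under specialisation. A \df{simplicial complex of index $M$} is a finite collection $\cT$ of rooted simplicial complexes $\cT_k$ in spaces $D^{q_k}$. We write $\biguplus\cT$ for the topological sum of the sets $\bigcup\cT_k$.

\begin{theorem}[Triangulation]\label{th:main}
Let $(\theta_i:A_i\subseteq K^m\to K)_i$ be finitely many semi-algebraic functions, and let $n,N\ge1$ and $M>v(p)$ be integers. There are a simplicial complex $\cT$ of index $M$ and a semi-algebraic homeomorphism $\varphi:\biguplus\cT\to\bigcup_iA_i$ such that, for every $i$:
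\begin{enumerate}
\item $A_i$ is a union of sets $\varphi(T)$, with $T$ a simplex of $\cT$;
\item if $\varphi(T)\subseteq A_i$, then $\theta_i\circ\varphi\sim g$ on $T$, for some $N$-monomial $g$ in the non-zero coordinates of $T$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~2.20 of \cite{Dar19} allows an extra factor in the second item, with values in the $e$-th roots of unity, and it provides \emph{some} arbitrarily large $e$ and $M$. Theorem~\ref{th:main} gives that conclusion for \emph{every} $e\ge1$ and \emph{every} $M>v(p)$.
\end{remark}

\section{Arcs and generic continuity}
\label{se:arcs}

For $b\in R$ let $I_b=\{s\in G\tq|b|\le|s|\le1\}$. An \df{arc} is a map
\[
\gamma:I_b\to R,\qquad\gamma(s)=c+\lambda s^E,
\]
with $c\in K$, $\lambda\in K^\times$ and $E\ge1$ an integer. It is injective because $G$ is torsion-free, and open by Hensel's lemma. So it is a homeomorphism onto an open subset of $R$, which we also call an arc. If $b\ne0$ this subset is closed, by (F2). If $b=0$ its closure contains exactly one more point, namely $c$, and we say that the arc \df{ends at} $c$.

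\begin{remark}\label{re:arcs}
Since $I_1=1+\pi^MR$, every ball in $R$ is an arc, with $b=E=1$. If $\gamma$ ends at $c$, then removing a small ball around $c$ amounts to putting an upper bound on $v(s)$. What remains is thus the restriction of $\gamma$ to some $I_b$ with $b\ne0$.
\end{remark}

\begin{lemma}\label{le:prep}
Let $f_1,\dots,f_r:J\subseteq R\to K$ be semi-algebraic. Then $J$ is the disjoint union of a finite set and finitely many arcs $\gamma$ such that every $f_j\circ\gamma$ is equivalent, for $\sim$, to an $N$-monomial in $s$.
\end{lemma}

\begin{proof}
Let $L$ be a common multiple of $N$ and of the order of $(R/\pi^nR)^\times$, so that $P_L^\times\cap R^\times\subseteq1+\pi^nR$. After partitioning $J$ and discarding the functions which vanish identically, we may assume that each $f_j$ takes its values in one coset of $P_L^\times$. We may further assume that $J$ is a cell as in (F4).

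Choose a multiple $E$ of $k$ such that $E\kappa_j\in L\ZZ$ for all $j$. The group $\{s^E\tq s\in G\}$ has finite index in $P_k^\times$. Splitting $J$ according to its cosets and changing $\lambda$, we may assume that $J$ is a non-empty set of the form
\[
\{c+\lambda s^E\tq s\in G,\ |a_1|\mathrel{\square_1}|\lambda s^E|\mathrel{\square_2}|a_2|\}.
\]
As $J$ is bounded and $\cZ$ is a $\ZZ$-group, these inequalities say that $\beta_0\le v(s)\le\beta_1$ for some $\beta_0\in\cZ$ and $\beta_1\in\Gamma$. Replacing $\lambda$ by $\lambda s_0^E$, where $s_0\in G$ has valuation $\beta_0$, we get $\beta_0=0$. Then $J$ is an arc $\gamma$.

The function $f_j(\gamma(s))\,s^{-E\kappa_j}$ has constant valuation and constant class modulo $P_L^\times$. The quotient of any two of its values is therefore in $1+\pi^nR$. Hence $f_j(\gamma(s))\sim\xi_js^{E\kappa_j}$ for some $\xi_j\in K$.
\end{proof}

\begin{lemma}\label{le:cont}
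Let $f:A\subseteq K\times K^q\to K^m$ be semi-algebraic, with every $f_t$ continuous. Then the set $F$ of those $t$ for which $f$ is discontinuous at some point $(t,y)$ is finite.
\end{lemma}

\begin{proof}
By (F1) there are semi-algebraic maps $\eta:F\to K^q$ and $\varepsilon,\delta:F\to K^\times$ such that, for every $t\in F$, we have $\eta(t)\in A_t$ and:
\begin{enumerate}
\item[(i)] there are points $a\in A$ arbitrarily close to $(t,\eta(t))$ for which $\|f(a)-f(t,\eta(t))\|>|\varepsilon(t)|$;
\item[(ii)] if $y\in A_t$ and $\|y-\eta(t)\|\le|\delta(t)|$, then $\|f(t,y)-f(t,\eta(t))\|\le|\varepsilon(t)|$.
\end{enumerate}
Suppose that $F$ is infinite. By (F3) it has an interior point $t_0$ at which $\eta$, $\varepsilon$, $\delta$ and $t\mapsto f(t,\eta(t))$ are continuous. For every $(t,y)\in A$ close enough to $(t_0,\eta(t_0))$, we then have $t\in F$, $|\varepsilon(t)|=|\varepsilon(t_0)|$, $\|y-\eta(t)\|\le|\delta(t_0)|=|\delta(t)|$ and
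\[
\|f(t,\eta(t))-f(t_0,\eta(t_0))\|\le|\varepsilon(t_0)|.
\]
With (ii) this gives $\|f(t,y)-f(t_0,\eta(t_0))\|\le|\varepsilon(t_0)|$, which contradicts (i) at $t_0$.
\end{proof}

\section{Standard complexes}
\label{se:standard}

A \df{forest} is a finite ordered set $W$ in which the elements below any given one form a chain. Its minimal elements are its \df{roots}. Every other $u\in W$ has an immediate predecessor $u^-$. We write $(\ee_u)_{u\in W}$ for the canonical basis of $K^W$.

Suppose we are given a forest $W$, a subset $V\subseteq W$ and, for each non-root $u$, a monomial $g_u$ in the variables $(y_w)_{w<u}$. Define $S_u\subseteq D^W$ inductively by $S_u=\{\ee_u\}$ if $u$ is a root, and otherwise
\begin{equation}\label{eq:Su}
S_u=\big\{y+a\ee_u\tq y\in S_{u^-},\ a\in G,\ |g_u(y)|\le|a|\le|y_{u^-}|\big\}.
\end{equation}
We call $\cS=\{S_u\tq u\in V\}$ a \df{standard complex}, with \df{presentation} $(W,V,g)$, if for every non-root $u$:
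\begin{description}
\item[(C1)] $|g_u(y)|\le|y_{u^-}|$ for all $y\in S_{u^-}$;
\item[(C2)] $g_u=0$ if and only if $u^-\in V$.
\end{description}
By (C1) we can always take $a=y_{u^-}$ in \eqref{eq:Su}, so no $S_u$ is empty. Every $y\in S_u$ has support $\{w\tq w\le u\}$, and $\|y\|=1$.

\begin{example}
Let $W=\{o<u<w\}$, $g_u=0$, $g_w=y_u^2$ and $V=\{o,w\}$. If we omit the coordinate $y_o=1$, then $\cS$ consists of the origin of $D^2$ and the set defined by $0<|y_u|^2\le|y_w|\le|y_u|$.
\end{example}

\begin{lemma}\label{le:closure}
For every $u\in W$, the closure of $S_u$ is the union of $S_u$ and of the sets $S_w$ with $w\in V$ and $w<u$. In particular $\bigcup\cS$ is closed and bounded.
\end{lemma}

\begin{proof}
Let $u_0<\dots<u_d=u$ be the elements below $u$, and let $y\in\overline{S_u}$. Then $y$ lies in $D^W$, vanishes outside this chain, and satisfies $y_{u_0}=1$ and $|y_{u_0}|\ge\dots\ge|y_{u_d}|$. So its support is $\{u_0,\dots,u_j\}$ for some $j$. For $1\le k\le\min(j+1,d)$ the monomial $g_{u_k}$ is defined and continuous at $y$, hence $|g_{u_k}(y)|\le|y_{u_k}|$. Thus $y\in S_{u_j}$. If $j<d$ we also get $g_{u_{j+1}}=0$, so $u_j\in V$ by (C2).

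Conversely, let $j<d$, $u_j\in V$ and $y\in S_{u_j}$. By (C2) and (C1), the point $y+a(\ee_{u_{j+1}}+\dots+\ee_{u_d})$ is in $S_u$ for every small enough $a\in G$. Hence $y\in\overline{S_u}$.
\end{proof}

\begin{proposition}\label{pr:simplicial}
Let $V'\subseteq V$. Deleting the coordinates indexed by the roots turns $\{S_u\tq u\in V'\}$ into a simplicial complex $\cT$ of index $M$, and induces a homeomorphism from $\bigcup_{u\in V'}S_u$ to $\biguplus\cT$.
\end{proposition}

\begin{proof}
Number the non-roots $1,\dots,q$, compatibly with the order of $W$. Fix a root $o$. For $u\ge o$, deleting the root coordinates acts on $S_u$ as the translation by $-\ee_o$. Let $S'_u\subseteq D^q$ be the image. It is the inverse image under $v$ of the set $A_u$ of all $a\in\Gamma^q$ with support $\{w\tq o<w\le u\}$ such that
\begin{equation}\label{eq:Au}
a_{w^-}\le a_w\le\nu_w(a)\qquad(o<w\le u).
\end{equation}
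Here $a_o=0$, and $\nu_w$ is the affine function which gives the valuation of $g_w$. The map $v:D^q\to\Gamma^q$ is continuous and open, with closed image. So Lemma~\ref{le:closure} also describes the closures of the sets $A_u$. In particular the faces of $A_u$ form a chain.

We check by induction on $j$ that the projection of $A_u$ to $\Gamma^j$ is a discrete polytope. By (C1), this projection is defined by its support and the inequalities \eqref{eq:Au} for the $w$ numbered at most $j$. If $j$ is not in the support, take $\mu=\nu=+\infty$. Otherwise $j$ is the number of some $w\le u$, and the projection to $\Gamma^{j-1}$ is $A_{w^-}$, up to coordinates equal to $+\infty$. Take $\mu(a)=a_{w^-}$ and $\nu=\nu_w$, so that $0\le\mu\le\nu$ by (C1). The points of $A_{w^-}$ are isolated in its closure. At every other point of the closure $\mu$ tends to $+\infty$, by Lemma~\ref{le:closure}, and hence so does $\nu$. Both functions are therefore largely continuous.

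So each $S'_u$ is a simplex. By Lemma~\ref{le:closure}, $\{S'_u\tq u\in V,\ u\ge o\}$ is a closed simplicial complex, on which specialisation is the order of $W$. For each minimal element $w$ of $V'$, the family $\cT_w=\{S'_u\tq u\in V',\ u\ge w\}$ is then a rooted simplicial complex. The corresponding sets $\bigcup\{S_u\tq u\in V',\ u\ge w\}$ partition $\bigcup_{u\in V'}S_u$ and are closed in it, again by Lemma~\ref{le:closure}. We take for $\cT$ the collection of the $\cT_w$.
\end{proof}

Let $\theta:X\to K^r$ be semi-algebraic, with $X$ closed in $R^m$. A \df{standard triangulation} of $\theta$ is a pair $(\cS,\varphi)$ such that:
\begin{itemize}
\item $\cS$ is a standard complex and $\varphi:\bigcup\cS\to X$ is a continuous semi-algebraic bijection;
\item on each $S_u\in\cS$, every coordinate of $\theta\circ\varphi$ is equivalent to an $N$-monomial in $(y_w)_{w\le u}$.
\end{itemize}
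By Lemma~\ref{le:closure} and (F2), $\varphi$ is then a homeomorphism. We will prove the following statement by induction on $m$.
\begin{description}
\item[$\ST m$:] Over $K$ and all its elementary extensions, every semi-algebraic map whose domain is a closed subset of $R^m$ has a standard triangulation.
\end{description}
In an elementary extension, $R$ and $G$ stand for the sets defined by the same formulas as in $K$. They still satisfy \eqref{eq:G}, which is all that we use about the group $G$. So the arguments below, written for $K$, apply equally to its elementary extensions.

\section{Adapted arcs}
\label{se:adapted}

In this section we assume $\ST m$, and $\theta:X\subseteq R\times R^m\to K^r$ is a semi-algebraic map such that every fiber $X_t$ is closed.

An arc $\gamma:I_b\to R$ is \df{adapted} to $\theta$ if there are standard triangulations $(\cS^s,\varphi_s)$ of the maps $\theta_{\gamma(s)}$, for $s\in I_b$, with the following properties.
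\begin{description}
\item[(A1)] $\cS^s=\{S^s_u\tq u\in V\}$ has a presentation $(W,V,g(s,\cdot))$, where $W$ and $V$ do not depend on $s$, and each $g_u(s,y)$ is a monomial in $s$ and $(y_w)_{w<u}$.
\item[(A2)] For each $u\in V$, every coordinate of $\theta(\gamma(s),\varphi_s(y))$ is equivalent, on $\{(s,y)\tq s\in I_b,\ y\in S_u^s\}$, to an $N$-monomial in $s$ and $(y_w)_{w\le u}$.
\item[(A3)] The map $(s,y)\mapsto\varphi_s(y)$ is semi-algebraic and continuous.
\end{description}
The restriction of an adapted arc to a smaller set $I_{b'}$ is again adapted.

\begin{lemma}\label{le:generic}
Every semi-algebraic set $J\subseteq R$ is the disjoint union of a finite set and finitely many arcs adapted to $\theta$.
\end{lemma}

\begin{proof}
A standard triangulation can be described by a \emph{pattern} and a finite tuple $a$ of field elements. The pattern consists of $W$, $V$, the exponents of the $g_u$ and of the $N$-monomials attached to $\theta$, and a parameter-free formula for the graph of $\varphi$. The tuple $a$ lists the coefficients of all these monomials and the parameters to be inserted in the formula. For a fixed pattern $\sigma$, the statement ``$(\sigma,a)$ describes a standard triangulation of $\theta_t$'' is a first-order formula $\Phi_\sigma(t,a)$ over $K$.

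Finitely many patterns suffice for all $t\in J$. Otherwise, by the compactness theorem, some elementary extension of $K$ would contain a point $t$ of $J$ satisfying $\neg\exists a\,\Phi_\sigma(t,a)$ for every $\sigma$. The fiber over this point is still closed, so this would contradict $\ST m$.

After partitioning $J$ we may thus assume that a single pattern $\sigma$ suffices. By (F1) there is a semi-algebraic map $t\mapsto a(t)$ such that $\Phi_\sigma(t,a(t))$ holds on $J$. Let $\psi_t$ be the resulting homeomorphism onto $X_t$. By Lemma~\ref{le:cont}, after removing finitely many points from $J$, the map $(t,y)\mapsto\psi_t(y)$ is continuous.

Now apply Lemma~\ref{le:prep} to the coordinates of $a(t)$. On each resulting arc $\gamma$ put $\varphi_s=\psi_{\gamma(s)}$, so that (A3) holds. Every coefficient of our monomials is equivalent to an $N$-monomial in $s$, and we replace it by that $N$-monomial. This does not change the functions $|g_u|$, hence does not change the complexes, and it gives (A1) and (A2).
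\end{proof}

\begin{lemma}\label{le:local}
Let $c$ be a point of an arc adapted to $\theta$. Let $Y\subseteq X$ be a semi-algebraic set which is clopen in $X\cap(U\times R^m)$, for some neighbourhood $U$ of $c$. Then every small enough ball around $c$ is an arc adapted to $\theta_{|Y}$.
\end{lemma}

\begin{proof}
Write $c=\gamma(s_0)$, with $\gamma:I_b\to R$ and $(\cS^s,\varphi_s)$ as in the definition. For $s\in I_b$ with $s\sim s_0$, properties (A1) and (A2) give
\[
\cS^s=\cS^{s_0}\qquad\text{and}\qquad\theta\big(\gamma(s),\varphi_s(y)\big)\sim\theta\big(c,\varphi_{s_0}(y)\big).
\]
The corresponding points $\gamma(s)$ cover a ball $B\subseteq U$ around $c$. Define
\[
h:B\times X_c\to X\cap(B\times R^m),\qquad h\big(\gamma(s),x\big)=\big(\gamma(s),\varphi_s(\varphi_{s_0}^{-1}(x))\big).
\]
By (A3) this is a continuous semi-algebraic bijection. It is the identity over $c$, and $\theta(h(t,x))\sim\theta(c,x)$.

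The sets $h^{-1}(Y)$ and $B\times Y_c$ are clopen in $B\times X_c$, so their symmetric difference is closed and bounded. Its projection to $B$ is closed by (F2), and does not contain $c$. Hence, for every small enough ball $B'$ around $c$, the map $h$ sends $B'\times Y_c$ onto $Y\cap(B'\times R^m)$.

Parametrise $B'$ by an arc $\gamma':I_1\to R$. By $\ST m$, the restriction of $\theta_c$ to $Y_c$ has a standard triangulation $(\cS,\psi)$. Define $\psi_s$ by
\[
\big(\gamma'(s),\psi_s(y)\big)=h\big(\gamma'(s),\psi(y)\big).
\]
The pairs $(\cS,\psi_s)$ satisfy (A1)--(A3) for $\theta_{|Y}$, with monomials in which $s$ does not occur.
\end{proof}

The point of the next statement is that $F$ does not depend on $Y$.

\begin{proposition}\label{pr:key}
There is a finite non-empty set $F\subseteq R$ such that, for every semi-algebraic clopen subset $Y$ of $X\setminus(F\times R^m)$, the set $R\setminus F$ is the disjoint union of finitely many arcs adapted to $\theta_{|Y}$. If one of these arcs ends at a point $c$, then $c\in F$.
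\end{proposition}

\begin{proof}
By Lemma~\ref{le:generic} there is a finite set $F\subseteq R$, which we may take non-empty, such that every point of $R\setminus F$ lies on an arc adapted to $\theta$.

Let $Y$ be given. Its fibers are closed, so Lemma~\ref{le:generic} splits $R\setminus F$ into a finite set $C$ and finitely many arcs adapted to $\theta_{|Y}$. Around the points $c\in C$ choose disjoint balls $B_c\subseteq R\setminus F$, so small that $B_c$ meets only the arcs which end at $c$. If the balls are small enough, they are arcs adapted to $\theta_{|Y}$ by Lemma~\ref{le:local}, and removing them from the given arcs leaves adapted arcs by Remark~\ref{re:arcs}. This is the required partition.

Finally, suppose that an arc of this partition ends at $c$. Then $c$ is in $R$ but not on that arc. It is not on another one either, since the arcs are open and disjoint. So $c\in F$.
\end{proof}

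\section{Triangulation}
\label{se:triang}

\begin{theorem}\label{th:standard}
$\ST m$ holds for every $m$.
\end{theorem}

\begin{proof}
For $m=0$ the domain is empty or a point, and we take $W=V$ empty or a single root. Assume $\ST m$, and let $\theta:X\to K^r$ be semi-algebraic, with $X$ closed in $R^{m+1}$.

\medskip\noindent\textbf{Step 1: the sectors.}
For $1\le i\le m+1$, let $F_i$ be given by Proposition~\ref{pr:key}, with $x_i$ in the role of the first coordinate. Let $Z=F_1\times\dots\times F_{m+1}$. For $z\in Z$ and $1\le i\le m+1$ put
\[
C_{z,i}=\big\{x\in X\setminus Z\tq\|x-z\|\le|x_i-c|\text{ for all }c\in F_i\big\}.
\]
These sets cover $X\setminus Z$: given $x$, choose each $z_j\in F_j$ nearest to $x_j$, and then $i$ with $|x_i-z_i|$ maximal. They are clopen in $X\setminus Z$, because moving $x$ by less than $\|x-z\|$ does not affect the defining inequalities. Moreover $x_i\notin F_i$ on $C_{z,i}$, since $x\ne z$.

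List the sets $C_{z,i}$ in any order and remove from each the preceding ones. This partitions $X\setminus Z$ into semi-algebraic sets $Y_{z,i}\subseteq C_{z,i}$, and $Y_{z,i}$ is a clopen subset of $\{x\in X\tq x_i\notin F_i\}$. Proposition~\ref{pr:key} splits $R\setminus F_i$ into arcs adapted to the restriction of $\theta$ to $Y_{z,i}$, with respect to the coordinate $x_i$.

We regard arcs coming from different pairs $(z,i)$ as distinct. So each arc $\gamma$ has its own pair $(z,i)$, its domain $I_b$, and its data $W_\gamma$, $V_\gamma$, $g$, $\cS^s$, $\varphi_s$ as in (A1)--(A3). We discard the arcs with $V_\gamma=\emptyset$, over which $Y_{z,i}$ is empty. Over the other arcs, no fiber of $Y_{z,i}$ is empty.

If $b=0$, then $\gamma(s)=c+\lambda s^E$ with $c\in F_i$. By the definition of $C_{z,i}$,
\begin{equation}\label{eq:shrink}
\|x-z\|\le|\lambda s^E|\qquad\text{whenever }x\in Y_{z,i}\text{ and }x_i=\gamma(s).
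\end{equation}
Letting $s$ tend to $0$, we see that $z\in X$ in this case, because $X$ is closed.

\medskip\noindent\textbf{Step 2: the complex.}
We build a forest $\widetilde W$ whose roots are the points of $X\cap Z$ and one extra element $*$. For each arc $\gamma$, let $o_\gamma=z$ if $b=0$ and $o_\gamma=*$ otherwise. Attach a separate copy of $W_\gamma$ above $o_\gamma$, so that $\rho^-=o_\gamma$ for every root $\rho$ of $W_\gamma$. Let $\widetilde V$ be the union of $X\cap Z$ and of all the $V_\gamma$.

Let $u\in W_\gamma$, and let $\rho$ be the root of $W_\gamma$ below $u$. Define the monomial
\[
\tilde g_u(y)=
\begin{cases}
b&\text{if }u=\rho,\\
y_\rho\,g_u(y_\rho,\,y/y_\rho)&\text{if }u>\rho.
\end{cases}
\]
We claim that the sets $\widetilde S_u$ obtained from $(\widetilde W,\widetilde V,\tilde g)$ by \eqref{eq:Su} are
\begin{equation}\label{eq:cone}
\widetilde S_u=\big\{\ee_{o_\gamma}+sy\tq s\in I_b,\ y\in S_u^s\big\}\qquad(u\in W_\gamma).
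\end{equation}
For $u=\rho$ this is the definition of $I_b$. Let $u>\rho$, and assume \eqref{eq:cone} for $u^-$. A point $\tilde y=\ee_{o_\gamma}+sy$ of $\widetilde S_{u^-}$ has $\tilde y_\rho=s$, hence
\[
\tilde g_u(\tilde y)=s\,g_u(s,y)\qquad\text{and}\qquad\tilde y_{u^-}=s\,y_{u^-}.
\]
So both bounds in \eqref{eq:Su} are multiplied by $s\in G$, which proves \eqref{eq:cone} for $u$. The same two equalities show that (C1) and (C2) are inherited for $u>\rho$. For $u=\rho$ they hold because $|b|\le1$ and by the choice of $o_\gamma$. Thus $\widetilde\cS=\{\widetilde S_u\tq u\in\widetilde V\}$ is a standard complex.

\medskip\noindent\textbf{Step 3: the map.}
By \eqref{eq:cone}, $\bigcup\widetilde\cS$ is the disjoint union of the points $\ee_z$, for $z\in X\cap Z$, and of the sets
\[
\Sigma_\gamma=\big\{\ee_{o_\gamma}+sy\tq s\in I_b,\ y\in\textstyle\bigcup\cS^s\big\}.
\]
Consider the sum of the coordinates indexed by the roots of $W_\gamma$. It equals $s$ on $\Sigma_\gamma$ and vanishes on the rest of $\bigcup\widetilde\cS$. So $\Sigma_\gamma$ is open in $\bigcup\widetilde\cS$, and $s$ and $y$ are continuous semi-algebraic functions on $\Sigma_\gamma$. Define
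\[
\varphi(\ee_z)=z\qquad\text{and}\qquad\varphi(\ee_{o_\gamma}+sy)=\big(\gamma(s),\varphi_s(y)\big),
\]
where $\gamma(s)$ is put in the $i$-th position.

The map $\varphi$ is semi-algebraic, and it sends $\Sigma_\gamma$ bijectively onto the part of $Y_{z,i}$ lying over $\gamma$. It is therefore a bijection from $\bigcup\widetilde\cS$ to $X$. It is continuous on each open set $\Sigma_\gamma$, by (A3). The points close to $\ee_z$, other than $\ee_z$ itself, have the form $\ee_z+sy\in\Sigma_\gamma$ with $o_\gamma=z$, and their distance to $\ee_z$ is $\|sy\|=|s|$. So $\varphi$ is continuous at $\ee_z$, by \eqref{eq:shrink}.

Finally let $u\in V_\gamma$, with $\rho$ as above. For $\tilde y=\ee_{o_\gamma}+sy$ in $\widetilde S_u$ we have $s=\tilde y_\rho$ and $y_w=\tilde y_w/\tilde y_\rho$. This substitution turns the $N$-monomials of (A2) into $N$-monomials in $\tilde y$. On $\{\ee_z\}$ the map $\theta\circ\varphi$ is constant. Hence $(\widetilde\cS,\varphi)$ is a standard triangulation of $\theta$.
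\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The map $K\to R^2$ which sends $t$ to $(t,0)$ if $t\in R$, and to $(1/t,1)$ otherwise, is a semi-algebraic homeomorphism onto its image. Replacing $m$ by $2m$, we may thus assume that every $A_i$ is contained in $R^m$.

Let $\theta:R^m\to K^r$ list the indicator functions of the $A_i$ and the functions $\theta_i$ extended by $0$. Theorem~\ref{th:standard} gives a standard triangulation $(\cS,\varphi)$ of $\theta$. A monomial vanishes everywhere or nowhere, so each $\varphi(S_u)$ is contained in $A_i$ or disjoint from it. It remains to apply Proposition~\ref{pr:simplicial} to the set $V'$ of those $u\in V$ for which $\varphi(S_u)\subseteq\bigcup_iA_i$. The only non-zero root coordinate on $S_u$ equals $1$, so $N$-monomials remain $N$-monomials when it is deleted.
\end{proof}

\begin{corollary}\label{co:suban}
If $K$ is a finite extension of $\QQ_p$, Theorem~\ref{th:main} remains true with ``globally subanalytic'' in place of ``semi-algebraic''.
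\end{corollary}

\begin{proof}
We have only used that semi-algebraic sets are the definable sets of a structure which expands the field $K$ and which, together with its elementary extensions, satisfies (F1)--(F4). Consider the subanalytic structure of \cite{DD}. There (F1) is \cite[Theorem~3.6]{DD} and (F2) follows from local compactness; both pass to elementary extensions. The structure is $P$-minimal by \cite{DHM}, so (F3) holds in all its elementary extensions by \cite{HM,CDL}. Finally (F4), in all elementary extensions, is contained in \cite[Theorem~2.8]{Clu04}.
\end{proof}

\end{document}
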